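# Exact Polarization Switching between Two Photon–Magnon Coupling Channels in a Planar Resonator

Claude

*Autonomous unpublished manuscript*

## Abstract

This work gives a planar resonator in which either of two photon–magnon channels can be switched off exactly while the other stays on. A dielectric frame makes two modes, at any two prescribed frequencies, linearly polarized along perpendicular axes throughout a rectangular core. A uniformly magnetized, permittivity-matched magnet in the core decouples from one photon mode when it is biased along that mode's magnetic field. The decoupling holds for every magnon mode and is an exact solution of the Maxwell and Landau–Lifshitz equations. We also bound the total coupling, summed over all magnon modes, from both sides, and prove that an in-plane-biased film on an open planar resonator has no exact off state. Applied to a recently reported rotated-resonator switch, the theory indicates that its two nominally vanishing couplings are about 98 and 86 MHz. At the same frequencies, 3.93 and 5.73 GHz, the proposed resonator has on-state couplings of at least 113 and 159 MHz and off-state couplings of zero. With 1% errors in the electrical width of the frame, the on/off ratio of the squared coupling exceeds $4\times10^3$ to leading order.

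## I. INTRODUCTION

Photon–magnon coupling (PMC) links microwave circuits to tunable spin excitations [1]. A device with several photon modes must be able to choose which of them exchanges energy with the magnet. Hiding a mode from the feed line is insufficient, because a hidden mode can still absorb a stored magnon.

Previous approaches have suppressed PMC by turning the bias field [2], moving the sample [3,4], or choosing the microwave helicity [5]. The nulls found in this way concern the uniform precession of a sample small enough to see a single field vector. Extended magnets couple through many modes [6,7]. In a recent planar cavity, the gaps of two magnetostatic modes shrank but persisted as the bias was turned through $90^\circ$ [7]. Loop-gap resonators supply a nearly homogeneous field to a film, for one photon mode [8].

The closest work is that of Maurya *et al.* [9], who rotated an electric–LC resonator (ELCR) carrying an yttrium iron garnet (YIG) film. The rotation transferred the radiative damping from one photon mode to the other. The coupling strengths were fitted separately at each angle and were listed as zero wherever a mode was dark.

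A different route is to fix the field direction over a whole volume. Quarter-wave dielectric slabs act as magnetic walls and have long been used to flatten a single waveguide or cavity mode [10–12]. A cavity with slabs on all four sides has been analyzed approximately [11], and additive permittivity profiles are a standard way to separate variables in integrated optics [13].

In this work, we combine these two ideas to obtain two exactly polarized modes at independent frequencies in one planar structure. We show that they switch the coherent coupling itself with complete extinction, and that open planar resonators cannot do so. To our knowledge, exact two-channel extinction for all modes of an extended magnet has not been obtained before. The results are analytical, and the only measured couplings used are those of Ref. [9].

## II. DESIGN AND PHOTON RESONANCES OF THE DIELECTRIC-FRAMED RESONATOR (DFR)

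### A. Geometry of the Two-Mode Resonator

The DFR is a flat, perfectly conducting box, $|x|<a+p$, $|y|<b+q$, $0<z<d$. Its relative permittivity is

$$\varepsilon(x,y)=\varepsilon_c+\Delta\,[\Theta(|x|-a)+\Theta(|y|-b)],\tag{1}$$

where $\Theta$ is the unit step and $\Delta>0$. The core has permittivity $\varepsilon_c$, the four sides have $\varepsilon_c+\Delta$, and the four corners have $\varepsilon_c+2\Delta$. The magnet lies in the core and has the same permittivity as the core.

For two target frequencies $\omega_1$ and $\omega_2$, define $k_j=\omega_j/c$, $K_j=k_j\sqrt\Delta$, $\kappa_j=k_j\sqrt{\varepsilon_c}$ and $\kappa_j'=k_j\sqrt{\varepsilon_c+\Delta}$. We choose the lateral dimensions from

$$q=\frac{\pi}{2K_1},\qquad p=\frac{\pi}{2K_2},\tag{2}$$

$$\kappa_1\cot\kappa_1a=-\kappa_1'\cot\kappa_1'p,\qquad \kappa_2\cot\kappa_2b=-\kappa_2'\cot\kappa_2'q.\tag{3}$$

Equation (2) fixes $p$ and $q$. Equation (3) then always has solutions for $a$ and $b$, because the cotangent takes every value (an infinite right side means $\kappa_1a=\pi$ or $\kappa_2b=\pi$).

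### B. Mechanism of Exact Linear Polarization

The box has resonances at $\omega_1$ and $\omega_2$ whose magnetic fields, everywhere in the core, are (see supplementary material S2.1)

$$\mathbf h_1=\frac{\cos\kappa_1x}{\sqrt{dS_1}}\,\hat{\mathbf y},\qquad \mathbf h_2=\frac{\cos\kappa_2y}{\sqrt{dS_2}}\,\hat{\mathbf x}.\tag{4}$$

The areas $S_j$ normalize $\int|\mathbf h_j|^2dV$ over the box to one.

At $\omega_1$, the sides of width $q$ present a magnetic wall at $y=\pm b$, so the core field is independent of $y$. The sides of width $p$ do the same at $x=\pm a$ for $\omega_2$. The corner permittivity keeps the wave equation separable, so the two pairs of sides do not disturb each other. The fields in Eq. (4) have the form of the magnetic-wall model of a microstrip patch [14]. Fringing makes that model approximate for a patch, whereas here it is exact.

### C. Radiative Coupling to a Feed

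The wall at $x=a+p$ can be replaced by a uniform partial reflector followed by a waveguide with the cross section of the frame. When that guide is driven at $\omega_j$ in the matching transverse profile, the core field remains proportional to $\mathbf h_j$ for any reflector strength (see supplementary material S2.2). The reflector thus sets the radiative damping without degrading the polarization at the two operating frequencies.

## III. POLARIZATION-CONTROLLED PHOTON–MAGNON HYBRIDIZATION

### A. Multimode Hamiltonian and Total Coupling Strength

Consider an isotropic magnet $\Omega$, uniformly saturated along the unit vector $\mathbf n$, with exchange and dipolar interactions. Let $\omega_M=\gamma_e\mu_0M_s$, where $\gamma_e$ is the gyromagnetic ratio. Let $\omega_H=\gamma_e\mu_0H>0$, where $H$ is the smallest internal static field. Retaining all magnon modes $\mathbf m_\nu$, the rotating-wave Hamiltonian is

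$$\frac{\hat H}{\hbar}=\sum_j\omega_j\hat a_j^\dagger\hat a_j+\sum_\nu\omega_\nu\hat c_\nu^\dagger\hat c_\nu+\sum_{j,\nu}\left(g_{j\nu}\hat c_\nu^\dagger\hat a_j+\text{h.c.}\right),\tag{5}$$

with $g_{j\nu}=\sqrt{\omega_j\omega_M/2}\int_\Omega\mathbf m_\nu^*\cdot\mathbf h_j\,dV$.

We characterize channel $j$ by its total coupling $G_j$ and its transverse filling factor $\eta_j$:

$$G_j^2=\sum_\nu|g_{j\nu}|^2,\qquad \eta_j=\int_\Omega|\mathbf n\times\mathbf h_j|^2\,dV.\tag{6}$$

When one magnon mode dominates, $G_j$ is the usual half splitting. The channel is off for every magnon mode precisely when $G_j=0$.

For a magnet of any shape and any real (standing-wave) field $\mathbf h_j$, we find (see supplementary material S3.1)

$$\frac{\omega_j\omega_M}{4}\,\frac{\eta_j}{\sqrt r}\;\le\;G_j^2\;\le\;\frac{\omega_j\omega_M}{4}\,\sqrt r\,\eta_j,\qquad r=1+\frac{\omega_M}{\omega_H}.\tag{7}$$

This extends the single-mode filling-factor formula [15] to the entire magnon spectrum, without requiring the modes to be known.

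For a thin film biased in its plane, the same derivation gives

$$G_j^2=\frac{\omega_j\omega_M}{4}\int_\Omega\left[\sqrt r\,(\mathbf t\cdot\mathbf h_j)^2+\frac{h_{j,z}^2}{\sqrt r}\right]dV,\qquad\mathbf t=\hat{\mathbf z}\times\mathbf n.\tag{8}$$

Here $\sqrt r$ is the known ellipticity factor (see, e.g., Ref. [16]). Equation (8) shows that neither constant in Eq. (7) can be improved.

For YIG we take $\omega_M/2\pi=4.9$ GHz and tune the bias to $\omega_H(\omega_H+\omega_M)=\omega_j^2$. This gives $r=3.25$ at 3.93 GHz and $r=2.30$ at 5.73 GHz.

### B. Limits of Switching in Open Planar Resonators

Suppose that a film is biased in its plane, and that one flat face meets the surrounding air, either directly or through flat dielectric layers. Suppose also that the resonator is open, or is housed in an air-filled metal box. Then every photon mode that reaches the film satisfies

$$\eta_j>0,\quad\text{and hence}\quad G_j>0,\quad\text{for every in-plane }\mathbf n\tag{9}$$

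(see supplementary material S3.2). This full-wave result holds for any conductor pattern and any film size. No redesign or rotation of an ELCR or split ring can therefore give an exact off state.

The limit becomes quantitative for a laterally unbounded film that lies above all conductors, in their quasistatic near field. At fixed $\omega_H$, as the in-plane bias angle varies (see supplementary material S3.3),

$$\frac{\max G_j^2}{\min G_j^2}\le\begin{cases}2r,&\text{any thickness},\\ 1+r,&\text{thin film}.\end{cases}\tag{10}$$

A long straight conductor approaches the second bound. For a covering YIG film of any thickness, the ratio cannot exceed 6.5 at 3.93 GHz or 4.6 at 5.73 GHz.

### C. Estimation of the Dark-Mode Couplings in the ELCR–YIG Platform

A mode with zero radiative damping is not directly driven by the line. Its missing anticrossing therefore does not establish that its coupling vanishes, as has also been noted for a ring resonator [4]. Equation (8) lets us estimate the hidden coupling.

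We assume a thin film that keeps its position relative to the ELCR, and we identify the fitted couplings of Ref. [9] with $G_j$. Equation (8) is a quadratic form in $\mathbf n$, so $G_j^2=A+B\cos2\theta+C\sin2\theta$ as a function of the rotation angle $\theta$. It follows that

$$G_j^2(90^\circ)-G_j^2(0^\circ)=2\left[G_j^2(60^\circ)-G_j^2(30^\circ)\right].\tag{11}$$

The three bright angles then determine the dark one (Table I).

**Table I.** ELCR couplings $G_j/2\pi$ in MHz. Bold entries are inferred from Eq. (11) and are listed as zero in Ref. [9]. The other entries are taken from Ref. [9].

| Mode | $0^\circ$ | $30^\circ$ | $60^\circ$ | $90^\circ$ |
|---|---|---|---|---|
| 1 | 56.5 | 80 | 98 | **98** |
| 2 | **86** | 76 | 50 | 30 |

Mirror symmetry about the bias direction at $\theta=0^\circ$ would set $C=0$, which provides one check for each mode. For mode 2, the values at $30^\circ$ and $90^\circ$ predict 50.3 MHz at $60^\circ$, against the reported 50 MHz. For mode 1, the values at $0^\circ$ and $60^\circ$ predict 73 MHz at $30^\circ$, against the reported 80 MHz.

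Under these assumptions, each mode is more strongly coupled when it is dark than when it is brightest. Turning the bias by $90^\circ$ would test this. It should raise the coupling of mode 1 at $\theta=0^\circ$ from 56.5 to roughly 100 MHz, and that of mode 2 at $\theta=90^\circ$ from 30 to about 86 MHz.

The reported ratio $(76/30)^2=6.4$ exceeds Eq. (10), so that device does not meet the additional hypotheses of that bound. Its film size is not reported. Equations (9) and (11) do not require a covering film.

### D. Exact Photon–Magnon Channel Switching

The DFR avoids Eq. (9) because lines parallel to the bias meet a dielectric frame before they meet metal. For $\mathbf n=(\cos\phi,\sin\phi,0)$, Eq. (4) gives

$$\eta_1=\eta_1^{\rm on}\cos^2\phi,\qquad\eta_2=\eta_2^{\rm on}\sin^2\phi,\qquad \eta_j^{\rm on}=\frac{V_\Omega w_j}{dS_j}.\tag{12}$$

Here $V_\Omega$ is the magnet volume, and $w_1$ and $w_2$ are the averages of $\cos^2\kappa_1x$ and $\cos^2\kappa_2y$ over the magnet. Together with Eq. (7), this gives our main result:

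$$\begin{aligned}\phi=0^\circ:&\quad G_2=0,\quad G_1^2\ge\frac{\omega_1\omega_M\eta_1^{\rm on}}{4\sqrt r},\\ \phi=90^\circ:&\quad G_1=0,\quad G_2^2\ge\frac{\omega_2\omega_M\eta_2^{\rm on}}{4\sqrt r}.\end{aligned}\tag{13}$$

It holds for any pair of frequencies and any uniformly magnetized body in the core.

The zeros do not depend on the rotating-wave approximation or on linearization. At $\phi=90^\circ$, the field $\mathbf h_1$ is parallel to the magnetization at every point and exerts no torque. The magnetization stays at rest, and the bare photon mode solves the coupled Maxwell and Landau–Lifshitz equations. Its frequency is $\omega_1$ at every saturating bias, and it crosses every magnon branch without a gap. The same argument applies to mode 2 at $\phi=0^\circ$. At high power, this solution is subject to the usual parallel-pumping instability.

Two is also the largest number of standing-wave channels that the bias direction can select in this way. Suppose that three directions $\mathbf n_i$ each left only channel $i$ on. By Eq. (7), $\mathbf h_3$ would be parallel to both $\mathbf n_1$ and $\mathbf n_2$, so that $\mathbf n_1=\pm\mathbf n_2$. Channel 1, which is off at $\mathbf n_2$, would then be off at $\mathbf n_1$, a contradiction.

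### E. Estimation of Coupling Strengths and Tolerances

We adopt the frequencies and board thickness ($d=0.64$ mm) of Ref. [9] and set $\varepsilon_c=\Delta=15$. The core then matches YIG, and the sides and corners have permittivities 30 and 45. Equations (2) and (3) give

$$a=5.133,\quad b=6.606,\quad p=3.377,\quad q=4.924\ \text{mm},$$

for a footprint of $17.0\times23.1$ mm².

The magnet is a centered oblate YIG spheroid of radius 3 mm and central thickness 50 μm. This shape is uniformly magnetized in a uniform bias. Table II lists the resulting parameters (see supplementary material S4).

Errors in the positions of the walls and interfaces preserve separability. Let $\xi$ be the larger error in the quarter-wave phase of the two relevant sides. To leading order in the errors, and at fixed $\omega_H$ (see supplementary material S2.3),

$$\frac{G_{j,\rm on}^2}{G_{j,\rm off}^2}\ge\frac{\varepsilon_c\,w_j}{r\,\Delta\,(1-w_j)\,\xi^2}.\tag{14}$$

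**Table II.** Calculated parameters of the DFR–YIG system.

| Parameter | Mode 1 | Mode 2 |
|---|---|---|
| $\omega_j/2\pi$ (GHz) | 3.93 | 5.73 |
| $\eta_j^{\rm on}$ | $4.80\times10^{-3}$ | $5.50\times10^{-3}$ |
| $G_{j,\rm on}/2\pi$, range allowed by Eq. (7) (MHz) | 113–204 | 159–242 |
| $G_{j,\rm off}$ | 0 | 0 |
| Eq. (14) for a 1% phase error, $\xi=\pi/200$ | $6.5\times10^3$ | $4.2\times10^3$ |

A thin magnet lies near the upper end of each range, by Eq. (8). The on-state values depend on the chosen magnet volume, whereas the zeros do not.

Exactness requires uniform magnetization, a matched core, the corner permittivity of Eq. (1), and ideal walls. A loss tangent common to all the dielectrics only makes $\omega_j$ complex. An unmatched substrate, air gaps, or the nonuniform edges of a rectangular film would leave a residual coupling that Eq. (14) does not cover. The box also has other resonances, which are not switched.

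## IV. CONCLUSION

We have shown that a dielectric frame turns polarization-dependent PMC into an exact two-channel switch. A quarter turn of the bias disconnects one photon mode from every magnon mode and connects the other, with the resonator held fixed. A two-sided bound on the total coupling guarantees the on state. It also shows, together with unique continuation, that a film on an open planar resonator always retains a residual coupling. The design remains to be tested experimentally, while the predicted dark-mode couplings of the ELCR can be checked on existing devices.

## DATA AVAILABILITY

No experimental or simulated data were generated. All calculated values follow from the formulas given here.

## SUPPLEMENTARY MATERIAL

### S1. Scope of the derivations

Section S2 derives the photon modes, the feed, and the tolerance. Section S3 proves Eqs. (7)–(10). Section S4 evaluates the example. The time dependence is $e^{-i\omega t}$.

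### S2. Photon mode dynamics

#### S2.1 Photon modes 1 and 2

Take $\mathbf e=u(x,y)\hat{\mathbf z}$, so that $\mathbf h\propto\hat{\mathbf z}\times\nabla u$. The conditions on the top and bottom plates hold automatically. Maxwell's equations reduce to

$$\nabla^2u+k^2\varepsilon u=0,\tag{S1}$$

with $u$ and $\nabla u$ continuous and $u=0$ on the side walls.

By Eq. (1), the product $u_1=X_1(x)Y_1(y)$ solves Eq. (S1) at $k=k_1$ if

$$X_1''+k_1^2[\varepsilon_c+\Delta\Theta(|x|-a)]X_1=0,\qquad Y_1''+K_1^2\Theta(|y|-b)Y_1=0.\tag{S2}$$

These equations are solved by

$$X_1=\begin{cases}\sin\kappa_1x,&|x|<a,\\ B_1\,\mathrm{sgn}(x)\sin[\kappa_1'(a+p-|x|)],&|x|>a,\end{cases}\qquad Y_1=\begin{cases}1,&|y|<b,\\ \cos[K_1(|y|-b)],&|y|>b.\end{cases}\tag{S3}$$

The function $Y_1$ is continuously differentiable, and it vanishes at the walls by Eq. (2). The function $X_1$ vanishes at the walls, and its value and slope match at $|x|=a$ by Eq. (3). The matching gives

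$$B_1^2=\sin^2\kappa_1a+(\kappa_1/\kappa_1')^2\cos^2\kappa_1a.$$

Exchanging $(x,a,p,1)$ with $(y,b,q,2)$ gives $u_2=X_2(x)Y_2(y)$. In the core, $u_1=\sin\kappa_1x$ and $u_2=\sin\kappa_2y$. Integration by parts gives $\int|\nabla u_j|^2dx\,dy=\kappa_j^2S_j$, where

$$S_j=\int(\varepsilon/\varepsilon_c)\,u_j^2\,dx\,dy.\tag{S4}$$

This proves Eq. (4), up to an irrelevant sign.

#### S2.2 Feed

Modify the region $x>a$ in any way that keeps the form $\varepsilon=\varepsilon_x(x)+\Delta\Theta(|y|-b)$, allowing uniform reactive sheets and a semi-infinite guide. A wave incident at $\omega_j$ with profile $Y_j$ produces a field $X(x)Y_j(y)$. For $x<a$, the function $X$ obeys the same second-order equation as $X_j$ and vanishes at the same left wall. Hence $X\propto X_j$ there, and the core field is proportional to $\mathbf h_j$.

Both resonances can be kept in place. Consider an inductive sheet across which $\partial_xu$ jumps by $\sigma u$, with an outgoing wave of wavenumber $k_x$ behind it. The sheet acts as a wall a distance $\ell$ further out, where $\tan k_x\ell=k_x/(\sigma-ik_x)$. Thus

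$$\ell=\sigma^{-1}+ik_x\sigma^{-2}+O(\sigma^{-3}).$$

Placing the sheet at $x=a+p-\sigma^{-1}$ gives both modes radiative widths of order $\sigma^{-2}$ and frequency shifts of only $O(\sigma^{-3})$.

#### S2.3 Dimensional tolerance

Consider mode 1, with side widths $q_\pm$ at $y=\pm b$. Let $k$ be the actual resonant wavenumber, $K=k\sqrt\Delta$, and $\xi_\pm=Kq_\pm-\pi/2$. With a separation constant $\mu$, the transverse equation is $Y''+[K^2\Theta(|y|-b)+\mu]Y=0$.

To first order, $Y'/Y=v-\mu y$ in the core for some constant $v$. The two sides impose

$$\left.\frac{Y'}{Y}\right|_{\pm b}=\mp\sqrt{K^2+\mu}\,\cot\!\left(\sqrt{K^2+\mu}\;q_\pm\right)\simeq\pm\left(K\xi_\pm+\frac{\mu q}{2}\right).$$

Solving these two conditions gives

$$\frac{Y'}{Y}=K\left[\frac{\xi_+-\xi_-}{2}+\frac{(\xi_++\xi_-)\,y}{2b+q}\right].\tag{S5}$$

Therefore $|Y'/Y|\le K\xi$ in the core, with $\xi=\max|\xi_\pm|$.

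The off-state filling factor is proportional to $\int_\Omega X^2Y'^2$, and the on-state one to $\int_\Omega X'^2Y^2$. To leading order, their ratio is at most $K_1^2\xi^2(1-w_1)/(\kappa_1^2w_1)$. Equation (7) then gives Eq. (14). Mode 2 follows by exchanging the axes.

### S3. Photon–magnon dynamics

#### S3.1 Bound on the total coupling

We use the standard normal-mode description [1,17]. Let $N$ be the orthogonal projector onto curl-free fields in the resonator, and write the microwave field as $\sum_lA_l\mathbf h_l-N\mathbf m$. Maxwell's equations become

$$(\omega_l^2-\omega^2)A_l=\omega^2\langle\mathbf h_l,\mathbf m\rangle.\tag{S6}$$

From here on, operators act on fields in $\Omega$ that are transverse to $\mathbf n$. Restricted in this way, $N$ is real and symmetric, with $0\le N\le1$ for any arrangement of conductors.

Let $J=\mathbf n\times{}$, so that $J^T=-J$ and $J^2=-1$. For a drive $\mathbf h$, the linearized Landau–Lifshitz equation is

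$$(W-i\omega J)\,\mathbf m=\omega_M\mathbf h_\perp,\qquad W=W_0+\omega_MN.\tag{S7}$$

Here $W_0=\gamma_e\mu_0H_{\rm int}-D\nabla^2$ contains the internal static field and the exchange term, with free spins at the surface. It commutes with $J$ and satisfies $W_0\ge\omega_H$. Consequently,

$$W_0\le W\le W_0+\omega_M\le rW_0.\tag{S8}$$

The Hermitian operator $W^{-1/2}iJW^{-1/2}$ has eigenvalues $\pm1/\omega_\nu$. The corresponding magnon modes are $\mathbf m_\nu$ and $\mathbf m_\nu^*$, normalized by $\langle\mathbf m_\nu,iJ\mathbf m_\nu\rangle=1$. For real $\mathbf h_j$, the spectral theorem gives

$$\chi_j(\omega)\equiv\omega_M\langle\mathbf h_{j\perp},(W-i\omega J)^{-1}\mathbf h_{j\perp}\rangle=\omega_M\sum_\nu\frac{2\omega_\nu|\langle\mathbf m_\nu,\mathbf h_j\rangle|^2}{\omega_\nu^2-\omega^2},\tag{S9}$$

where the sum becomes an integral for a continuous spectrum. Near resonance, Eqs. (S6) and (S9) give $\omega-\omega_j=\sum_\nu|g_{j\nu}|^2/(\omega-\omega_\nu)$, with the $g_{j\nu}$ of Eq. (5).

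Integrating Eq. (S9) along $\omega=is$ gives $G_j^2=(\omega_j/2\pi)\int_0^\infty\chi_j(is)\,ds$. For a real vector, only the symmetric part of $(W+sJ)^{-1}$ contributes. That part is

$$(W+sJ)^{-1}W(W-sJ)^{-1}=(W+s^2J^TW^{-1}J)^{-1}.$$

Hence

$$G_j^2=\frac{\omega_j\omega_M}{2\pi}\int_0^\infty\left\langle\mathbf h_{j\perp},(W+s^2J^TW^{-1}J)^{-1}\mathbf h_{j\perp}\right\rangle ds.\tag{S10}$$

Inversion reverses the order of positive operators, and $J^TW_0^{-1}J=W_0^{-1}$. Equation (S8) therefore implies

$$W_0+\frac{s^2}{r}W_0^{-1}\;\le\;W+s^2J^TW^{-1}J\;\le\;rW_0+s^2W_0^{-1}.\tag{S11}$$

We invert Eq. (S11) and integrate, using

$$\int_0^\infty\frac{ds}{\alpha\lambda+\beta s^2/\lambda}=\frac{\pi}{2\sqrt{\alpha\beta}}$$

for every spectral value $\lambda>0$ of $W_0$. The integral in Eq. (S10) then lies between $\pi\eta_j/(2\sqrt r)$ and $\pi\sqrt r\,\eta_j/2$, which proves Eq. (7). This step is an instance of the monotonicity of the operator geometric mean [18].

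For a film much thinner than the lateral scale of the field, with negligible exchange, $W=\mathrm{diag}(\omega_H,r\omega_H)$ in the basis $(\mathbf t,\hat{\mathbf z})$. The two diagonal integrals in Eq. (S10) are then $\pi\sqrt r/2$ and $\pi/(2\sqrt r)$, which gives Eq. (8).

#### S3.2 Absence of an exact off state

We use Holmgren's theorem [19]. It states that a time-harmonic Maxwell field in a connected, homogeneous, source-free region vanishes identically if its tangential $\mathbf e$ and $\mathbf h$ both vanish on an open piece of the boundary. For an open resonator, the field below is the one driven at its real resonant frequency, and it decays at infinity.

Take $\mathbf n=\hat{\mathbf y}$, with the film faces normal to $\hat{\mathbf z}$, and suppose that $\mathbf h=f\hat{\mathbf y}$ throughout the film. Then $\nabla\cdot\mathbf h=0$ gives $\partial_yf=0$. Since $\mathbf e\propto\nabla\times\mathbf h$, we also have $\partial_y\mathbf e=0$ and $e_y=0$ in the film.

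In the adjacent medium, $(\partial_y\mathbf e,\partial_y\mathbf h)$ is a Maxwell field. Its tangential components vanish on the shared face, because tangential fields are continuous and $\partial_y$ acts along the face. By Holmgren's theorem, this derivative field vanishes throughout that medium.

For a field independent of $y$, the components $(e_y,h_x,h_z)$ form a Maxwell field on their own. Their tangential parts also vanish on the face, so these components vanish too. Repeating both steps across each flat layer shows that $\mathbf h=f\hat{\mathbf y}$ with $\partial_yf=0$ in the connected air region.

Now take an open bundle of straight lines parallel to $\hat{\mathbf y}$ in the air, clear of the dielectrics. In an open resonator these lines run to infinity, where $f\to0$. In a metal box they end transversally on a conductor, where the normal component of $\mathbf h$ vanishes. In both cases $f=0$ on the bundle.

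By analyticity, the field then vanishes throughout the air region. Applying Holmgren's theorem back through the layers shows that it vanishes in the film. A mode that reaches the film must therefore have $\eta_j>0$, and Eq. (7) gives $G_j>0$.

#### S3.3 Contrast of a covering film

Above all conductors, the quasistatic field is the gradient of a harmonic potential that decays with $z$. Its in-plane Fourier components are

$$\tilde{\mathbf h}(\mathbf k,z)=(\hat{\mathbf z}-i\hat{\mathbf k})\,\psi(\mathbf k)\,e^{-|\mathbf k|z}.$$

Parseval's identity gives the familiar equality of the normal and in-plane field energies,

$$\int_\Omega(h_x^2+h_y^2)\,dV=\int_\Omega h_z^2\,dV\equiv T.\tag{S12}$$

Let $T_t=\int_\Omega(\mathbf t\cdot\mathbf h)^2dV$. Then $0\le T_t\le T$ and $\eta_j=T+T_t$, so $\eta_j$ varies by at most a factor of two. Equation (7) gives the bound $2r$.

For a thin film, Eq. (8) gives $G_j^2\propto rT_t+T$, which varies by at most a factor of $1+r$. For a long straight conductor, $T_t\to T$ when the bias is along it and $T_t\to0$ when the bias is across it. This proves Eq. (10) and the sharpness of its second line.

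### S4. Parameter evaluation

For $\varepsilon_c=\Delta=15$, the wavenumbers are $\kappa_1=K_1=0.31901$ mm⁻¹ and $\kappa_2=K_2=0.46511$ mm⁻¹, with $\kappa_j'=\sqrt2\,\kappa_j$. Equation (3) gives $\kappa_1a=1.6375$ and $\kappa_2b=3.0727$.

For each mode, let $I_c$ and $I_s$ be the integrals of the squared sinusoidal factor over the core and over the sides. Let $L_c$ and $L_s$ be the same integrals for the flat factor. For mode 1,

$$I_c=a-\frac{\sin2\kappa_1a}{2\kappa_1},\quad I_s=B_1^2\left(p-\frac{\sin2\kappa_1'p}{2\kappa_1'}\right),\quad L_c=2b,\quad L_s=q,$$

and Eq. (S4) becomes $S_j=I_cL_c+2(I_sL_c+I_cL_s)+3I_sL_s$.

For a spheroid of equatorial radius $R$,

$$w_j=\tfrac12[1+F(2\kappa_jR)],\qquad F(v)=\frac{3(\sin v-v\cos v)}{v^3}.$$

| Mode | $I_c$ (mm) | $I_s$ (mm) | $L_c$ (mm) | $L_s$ (mm) | $S_j$ (mm²) | $w_j$ |
|---|---|---|---|---|---|---|
| 1 | 5.342 | 3.266 | 13.213 | 4.924 | 257.7 | 0.839 |
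| 2 | 6.754 | 2.400 | 10.266 | 3.377 | 188.5 | 0.705 |

With $V_\Omega=0.9425$ mm³, Eqs. (7), (12) and (14) give Table II.
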